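\documentclass[a4paper,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\polylog}{\mathrm{polylog}\,}
\title{A Short Proof of Near-Linear Graph Verification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Why are so few distances enough to confirm a graph? Kannan, Mathieu, and Zhou proved that a greedy algorithm checks whether a hidden connected graph of bounded degree equals a given one with $n^{1+o(1)}$ distance queries, and with $\tilde O(n)$ queries if the treewidth is also bounded. We give a short, self-contained proof of their theorem. A single extremal choice replaces their randomized, recursive Voronoi decomposition: take a smallest ball that contains more than $t$ of the vertices under consideration. Both bounds improve in the process. For maximum degree $\Delta$ we obtain $n^{1+O(\sqrt{\log\Delta/\log n})}$ queries, and for treewidth $\tw$ we obtain $O(\Delta\,\tw\cdot n\log^2 n)$. The same bounds follow for reconstruction with a shortest path oracle.
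\end{abstract}

\section{Introduction}
Why are so few distances enough to confirm a graph? Suppose that we hold a map of a network and can measure the number of hops between any two nodes. Each link on the map takes one measurement to check. But a sparse map also asserts that quadratically many links are \emph{absent}, so an efficient test must exclude many links with each measurement.

Network verification was studied by Beerliova et al.~\cite{Beerliova} and Erlebach et al.~\cite{Erlebach} in models where a query reports on all paths or all distances from one node. For queries on pairs of nodes, Mathieu and Zhou~\cite{MZ13} reconstructed graphs of bounded degree from $\tilde O(n^{3/2})$ distances, using Voronoi cells around centers sampled by the method of Thorup and Zwick~\cite{TZ}. Kannan, Mathieu, and Zhou~\cite{KMZ15,KMZ18} made this decomposition recursive and deduced that $n^{1+o(1)}$ distances suffice for verification. Recently, Buraczewski and Gawrychowski~\cite{BG26} carried the Voronoi recursion over to reconstruction, where it gives $n^{4/3+o(1)}$ queries. Near-linear reconstruction from distances is known for special classes, including random regular graphs~\cite{MZ23} and graphs of bounded degree and treelength~\cite{BG24}. For the verification theorem, we know of no earlier proof other than that of Kannan, Mathieu, and Zhou. This paper gives a simpler one.

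\subsection{The Problem}
All graphs are undirected and unweighted. A connected graph $G=(V,E)$ is hidden from us, except for its set $V$ of $n$ vertices. We write $\Delta$ for its maximum degree and $\tw$ for its treewidth. We assume $n\ge3$, so that $2\le\Delta<n$ and $\tw\ge1$. A query is a pair $(u,v)\in V^2$. A \emph{distance oracle} answers with the distance from $u$ to $v$ in $G$, and a \emph{shortest path oracle} answers with a $u$-to-$v$ path of that length.

\emph{Verification} asks whether $G$ equals a given connected graph $\hat G=(V,\hat E)$. \emph{Reconstruction} asks for $E$, with no candidate given. The \emph{query complexity} of an algorithm is the number of queries it makes in the worst case.

\begin{table}[t]
\centering
\caption{Query complexity of greedy verification (distance oracle) and greedy reconstruction (shortest path oracle).}
\label{table:results}
\renewcommand{\arraystretch}{1.7}
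\setlength{\tabcolsep}{5pt}
\begin{tabular}{|l|l|l|}
\hline
\emph{Graphs} & \emph{Bound in \cite{KMZ15}} & \emph{This paper}\\
\hline
general & $n^{1+O(\sqrt{(\log\log n+\log\Delta)/\log n})}$ & $n^{1+O(\sqrt{\log\Delta/\log n})}$\\
\hline
treewidth $\tw$ & $O(\Delta(\Delta+\tw\log n)\,n\log^2n)$ & $O(\Delta\,\tw\cdot n\log^2n)$\\
\hline
\end{tabular}
\end{table}

\subsection{Our Results}
\subsubsection{Verification.}
The following statement implies the main theorem of~\cite{KMZ15} (Theorem~1 there); see Table~\ref{table:results}.

\begin{theorem}\label{thm:verify}
The deterministic greedy algorithm (Algorithm~\ref{alg:greedy}) solves verification with $n^{1+O(\sqrt{\log\Delta/\log n})}$ distance queries. This is $n^{1+o(1)}$ for $\Delta=n^{o(1)}$. Its number of queries is also $O(\Delta\,\tw\cdot n\log^2n)$, and hence $\tilde O(n)$ for $\Delta,\tw=O(\polylog n)$.
\end{theorem}

The algorithm and its reduction to \textsc{Set-Cover} are those of~\cite{KMZ15}, and we recall them with proof in Section~\ref{sec:greedy}. The difficulty is to show that a small cover exists. In~\cite{KMZ15} this is done by designing a second verification algorithm. That algorithm samples centers in rounds, bounds their clusters by an extension of a theorem of~\cite{TZ}, and enlarges the Voronoi cells so that they contain all edges. It must then establish that the enlarged cells of $G$ and $\hat G$ coincide.

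We need none of these steps, and we argue in $\hat G$ alone. To handle the non-edges within a set $U$, take a ball of least radius $r$ that contains more than $t$ vertices of $U$. Deleting this ball makes progress. At the same time, \emph{every} ball of radius $r-1$ contains at most $t$ vertices of $U$, and so is a small subproblem. This yields a recurrence (Lemma~\ref{lem:ball}) whose solution is the first bound.

For the second bound, the proof in~\cite{KMZ15} recurses on subgraphs, adds weighted edges to preserve their distances, and controls the degrees that these edges create. We keep the graph fixed and halve only the set $U$, so that no distances need repair. See Section~\ref{sec:tw}.

Several ingredients come from earlier work. The move of two steps from a center towards a vertex is from~\cite{MZ13}. The recursion on vertex subsets with centers allowed outside the subset, and the queries from the neighborhood of a separator, are from~\cite{KMZ15}. Condition~\eqref{eq:gap} below is called \emph{distinguishing} in~\cite{MZ23}. Repeatedly removing a smallest ball with a prescribed number of points is known in computational geometry as \emph{quorum clustering}~\cite{Carmi,HK}. What is new here is the observation that this rule can replace the whole Voronoi construction.

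\subsubsection{Reconstruction.}
The reduction in~\cite{KMZ15} from reconstruction to verification transfers both bounds. We include it in Section~\ref{sec:recons}.

\begin{theorem}\label{thm:recons}
With a shortest path oracle, a deterministic algorithm solves reconstruction within both query bounds of Theorem~\ref{thm:verify}.
\end{theorem}

\section{Notation and Preliminaries}
We write $\log$ for the logarithm in base~2, and $\delta$ and $\hat\delta$ for the distances in $G$ and $\hat G$. A \emph{non-edge} is an unordered pair of distinct, non-adjacent vertices. Balls are always taken in $\hat G$:
\[
B(w,r)=\{v\in V:\hat\delta(w,v)\le r\}.
\]
Let $D=\Delta^2+1$. If $\hat G$ has maximum degree at most $\Delta$, then $|B(w,1)|\le\Delta+1$ and $|B(w,2)|\le D$.

The rest of this section is used only for the treewidth bound. A \emph{tree decomposition} assigns a \emph{bag} of vertices to each node of a tree, so that each edge lies within a bag and the bags containing any one vertex form a nonempty subtree. The \emph{treewidth} is the least $k$ for which this is possible with bags of size at most $k+1$. It does not increase when edges are deleted. The next fact is standard (see~\cite{RS}).

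\begin{lemma}\label{lem:sep}
Let $\hat G$ have treewidth at most $\tw$, and let $\emptyset\ne U\subseteq V$. There is a set $Z\subseteq V$ with $|Z|\le\tw+1$ such that each component of $\hat G\setminus Z$ contains at most $|U|/2$ vertices of $U$.
\end{lemma}

\begin{proof}
Root an optimal tree decomposition, and let $V_y$ be the union of the bags at node $y$ and its descendants. Take a deepest node $y$ with $|V_y\cap U|>|U|/2$, and let $Z$ be its bag. The bags that meet a component $C$ of $\hat G\setminus Z$ form a subtree avoiding $y$. So either $C\subseteq V_{y'}$ for a child $y'$ of $y$, or $C\cap V_y=\emptyset$. In both cases $|C\cap U|\le|U|/2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:verify}}

\subsection{Greedy Algorithm}\label{sec:greedy}
For $(u,v)\in V^2$, let $S_{u,v}$ consist of the non-edges $\{a,b\}$ of $\hat G$ that satisfy
\[
\hat\delta(u,a)+1+\hat\delta(b,v)<\hat\delta(u,v)
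\]
for one of the two orderings of $a$ and $b$. These are the non-edges whose insertion would bring $u$ and $v$ closer. Our constructions use only the case $v=b$:
\begin{equation}\label{eq:gap}
\hat\delta(x,b)\ge\hat\delta(x,a)+2\quad\Longrightarrow\quad\{a,b\}\in S_{x,b}.
\end{equation}

\begin{definition}
A \emph{cover} of $U\subseteq V$ is a set $T\subseteq V^2$ such that every non-edge of $\hat G$ with both ends in $U$ belongs to $S_{u,v}$ for some $(u,v)\in T$. Let $c(U)$ be the minimum size of a cover of $U$, and let $\OPT=c(V)$.
\end{definition}

A cover of $U$ may use vertices outside $U$. Taking $x=a$ in~\eqref{eq:gap} shows that $U\times U$ is a cover, so $c(U)\le|U|^2$.

\begin{algorithm}[t]
\caption{The greedy algorithm of~\cite{KMZ15}, stopped at the first mismatch}
\label{alg:greedy}
\begin{algorithmic}[1]
\For{each $\{u,v\}\in\hat E$}
  \State query $(u,v)$; \textbf{if} $\delta(u,v)\ne1$ \textbf{then return} \emph{no}
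\EndFor
\State $R\gets$ the set of non-edges of $\hat G$ \label{line:init}
\While{$R\ne\emptyset$}
  \State query a pair $(u,v)$ for which $|S_{u,v}\cap R|$ is largest
  \If{$\delta(u,v)=\hat\delta(u,v)$} $R\gets R\setminus S_{u,v}$
  \Else\ \textbf{return} \emph{no}
  \EndIf
\EndWhile
\State \textbf{return} \emph{yes}
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:greedy}
Algorithm~\ref{alg:greedy} is correct. It makes at most $\Delta n$ queries in its first loop and at most $1+2\,\OPT\ln n$ in its second.
\end{theorem}

\begin{proof}
The answer \emph{no} is given only when a distance differs, so it is correct. The first loop stops within $|E|+1\le\Delta n$ queries. If it is passed, then $\hat E\subseteq E$, and hence $\delta\le\hat\delta$. If some $\{a,b\}\in S_{u,v}$ is an edge of $G$, it follows that
\[
\delta(u,v)\le\hat\delta(u,a)+1+\hat\delta(b,v)<\hat\delta(u,v).
\]
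Thus no edge of $G$ is ever deleted from $R$, and the answer \emph{yes} is correct too.

The count is the usual one for greedy set cover~\cite{Johnson}. Since $\OPT$ of the sets $S_{u,v}$ together contain $R$, the chosen set contains at least $|R|/\OPT$ elements of $R$. After $i$ deletion steps we therefore have $|R|<n^2e^{-i/\OPT}$. A further query requires $|R|\ge1$, and so $i<2\,\OPT\ln n$.
\end{proof}

\subsection{Two Bounds on $\OPT$ Imply Theorem~\ref{thm:verify}}
The next two statements concern the connected graph $\hat G$ only.

\begin{theorem}\label{thm:opt}
If $\hat G$ has maximum degree at most $\Delta$, then $\OPT\le n\cdot2^{O(\sqrt{\log n\log\Delta})}$.
\end{theorem}

\begin{theorem}\label{thm:opt-tw}
If $\hat G$ has maximum degree at most $\Delta$ and treewidth at most $\tw$, then $\OPT\le(\Delta+1)(\tw+1)\,n\log n$.
\end{theorem}

The algorithm reaches its second loop only if $\hat G$ is a subgraph of $G$, and then both theorems apply. Substituting them into Theorem~\ref{thm:greedy} gives Theorem~\ref{thm:verify}. For the first bound, note that $\Delta$ and $\ln n$ are both at most $2^{O(\sqrt{\log n\log\Delta})}=n^{O(\sqrt{\log\Delta/\log n})}$.

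\subsection{Proof of Theorem~\ref{thm:opt}}
For an integer $m\ge0$, let $F(m)=\max\{c(U):U\subseteq V,\ |U|\le m\}$. We know that $F(m)\le m^2$.

\begin{lemma}\label{lem:ball}
For all integers $m\ge t\ge\Delta+1$,
\[
F(m)\le F(m-t)+D\,\bigl(m+F(t)\bigr).
\]
\end{lemma}

\begin{proof}
Let $|U|\le m$. We may assume $|U|>t$, since otherwise $c(U)\le F(t)$. Among all balls that contain more than $t$ vertices of $U$, with center anywhere in $V$, choose one of smallest integer radius, say $B(w,r)$. As $t\ge\Delta+1$, we have $r\ge2$. Let $T$ be the union of
\begin{enumerate}
\item[(i)] a minimum cover of $U\setminus B(w,r)$;
\item[(ii)] a minimum cover of $U\cap B(x,r-1)$, for each $x\in B(w,2)$;
\item[(iii)] the set $B(w,2)\times U$.
\end{enumerate}
The set covered in~(i) has at most $m-t$ vertices. By the minimality of $r$, each set covered in~(ii) has at most $t$ vertices. Hence $|T|\le F(m-t)+DF(t)+Dm$.

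To see that $T$ covers $U$, let $\{a,b\}\subseteq U$ be a non-edge of $\hat G$. If neither end is in $B(w,r)$, it is handled by~(i). Otherwise, say $a\in B(w,r)$. Walk two steps from $w$ along a shortest path to $a$, stopping early if $a$ is reached. This gives $x\in B(w,2)$ with $\hat\delta(x,a)\le r-2$. If $\hat\delta(x,b)\le r-1$, then $\{a,b\}$ is handled by~(ii). If $\hat\delta(x,b)\ge r$, then $\{a,b\}\in S_{x,b}$ by~\eqref{eq:gap}, and $(x,b)$ is in~(iii).
\end{proof}

It remains to solve the recurrence. Let $k=\bigl\lceil\sqrt{\log n/\log(2D)}\,\bigr\rceil$ and $s=(2D)^k$, so that $s\ge\Delta+1$ and $(2D)^{(k-1)^2}<n\le s^k$. Applying Lemma~\ref{lem:ball} with $m=t,2t,\dots,st$ gives
\[
F(st)\le sD\,\bigl(st+F(t)\bigr)\qquad\text{for }t\ge\Delta+1.
\]
Starting from $F(s)\le s^2$ and taking $t=s^i$, we get $F(s^i)\le(2D)^{i-1}s^{i+1}$ for all $i\ge1$ by induction. Therefore
\[
\OPT\le F(s^k)\le(2D)^{k^2+2k-1}\le n\,(2D)^{4k}.
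\]
Finally, $k\log(2D)\le\sqrt{\log n\log(2D)}+\log(2D)=O(\sqrt{\log n\log\Delta})$, because $2D\le\Delta^4$ and $\Delta<n$. This proves Theorem~\ref{thm:opt}.

\subsection{Proof of Theorem~\ref{thm:opt-tw}}\label{sec:tw}
Let $p=(\Delta+1)(\tw+1)$. We show by induction on $|U|$ that $c(U)\le p\,|U|\log|U|$ for every nonempty $U\subseteq V$. If $|U|=1$, then $c(U)=0$.

Suppose $|U|\ge2$. Take $Z$ from Lemma~\ref{lem:sep}, and let $U_1,\dots,U_\ell$ be the nonempty intersections of $U$ with the components of $\hat G\setminus Z$. Let $T$ consist of a minimum cover of each $U_i$, together with $B(z,1)\times U$ for each $z\in Z$. The sets $U_i$ are disjoint and have size at most $|U|/2$, so
\[
|T|\le\sum_i p\,|U_i|\,(\log|U|-1)+p\,|U|\le p\,|U|\log|U|.
\]

To see that $T$ covers $U$, let $\{a,b\}\subseteq U$ be a non-edge of $\hat G$ contained in no $U_i$. A shortest $a$-to-$b$ path in $\hat G$ then contains some $z\in Z$, possibly as an end. By symmetry, assume $\hat\delta(z,a)\le\hat\delta(z,b)$. If $z=a$, let $x=a$. Otherwise let $x$ be the neighbor of $z$ on the path towards $a$, so that $\hat\delta(x,a)=\hat\delta(z,a)-1$ and $\hat\delta(x,b)=\hat\delta(z,b)+1$. In both cases $(x,b)\in T$ and $\hat\delta(x,b)\ge\hat\delta(x,a)+2$, so $\{a,b\}\in S_{x,b}$ by~\eqref{eq:gap}.

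Taking $U=V$ gives Theorem~\ref{thm:opt-tw}, and the proof of Theorem~\ref{thm:verify} is complete.

\section{Proof of Theorem~\ref{thm:recons}}\label{sec:recons}
We follow~\cite{KMZ15}. Query one vertex against all others, and let $\hat G$ be the union of the $n-1$ paths returned. This is a connected spanning subgraph of $G$. Now run Algorithm~\ref{alg:greedy} from line~\ref{line:init}, with one change. When $\delta(u,v)\ne\hat\delta(u,v)$, the returned path is shorter than $\hat\delta(u,v)$, so it has an edge outside $\hat E$. Instead of answering \emph{no}, move that edge from $R$ to $\hat E$, recompute the sets $S_{u,v}$ for the new $\hat G$, and continue.

As in the proof of Theorem~\ref{thm:greedy}, a query with $\delta(u,v)=\hat\delta(u,v)$ deletes no edge of $G$ from $R$. Hence $\hat E\subseteq E\subseteq\hat E\cup R$ throughout, and $\hat E=E$ once $R$ is empty.

Let $K$ be the smaller of the bounds in Theorems~\ref{thm:opt} and~\ref{thm:opt-tw}. It is valid for every connected spanning subgraph of $G$, and $R$ always consists of non-edges of the current $\hat G$. So each query with $\delta(u,v)=\hat\delta(u,v)$ deletes at least $|R|/K$ elements of $R$. Since $R$ never grows, there are at most $1+2K\ln n$ such queries. Every other query in the loop finds a new edge. The total is at most $n+|E|+2K\ln n$, which is within both bounds of Theorem~\ref{thm:verify}.

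\end{document}
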